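# Cluster-tilted algebras and the Hall algebra of a 3-Calabi–Yau category

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a 3-Calabi–Yau category over a finite field we attach an associative algebra, defined without reference to a t-structure, and we prove that the heart of every bounded t-structure provides a basis. In each of these bases, the product deforms the Ringel–Hall product of the heart. Thus the Hall algebras of all the Jacobian algebras in a mutation class are degenerations of a single algebra. For cluster-tilted algebras, this is the ıHall algebra of the hereditary algebra. The duality behind the construction also yields Kac's theorem for arbitrary cluster-tilted algebras: the signed dimension vectors of the indecomposable modules correspond precisely to the positive roots. This answers a question of Ringel.

&nbsp;

Let $k$ be a field, $Q$ a finite quiver without oriented cycles, and $A=kQ$. Let $T$ be a multiplicity-free tilting $A$-module with endomorphism ring $B$, and let $C=B\ltimes \operatorname{Ext}^2_B(DB,B)$ be the *cluster-tilted* algebra of $T$, see [BMR], [ABS]. We write $G=\operatorname{Hom}_A(T,-)$ and $F=\operatorname{Ext}^1_A(T,-)$. The modules annihilated by $F$ form a torsion class $\mathcal G$, and those annihilated by $G$ form the corresponding torsionfree class $\mathcal F$. There is a linear bijection $g\colon K_0(A)\to K_0(B)$ with
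$$g(\mathbf{dim}\,M)=\mathbf{dim}\,G(M)-\mathbf{dim}\,F(M).$$

The restriction of a $C$-module $N$ to $B$ has the form $G(Y)\oplus F(X)$, where $Y\in\mathcal G$ and $X\in\mathcal F$ are unique up to isomorphism. We call
$$\mathbf{sdim}\,N=\mathbf{dim}\,G(Y)-\mathbf{dim}\,F(X)$$
the *signed dimension vector* of $N$.

**Theorem 1.** *Let $k$ be algebraically closed or finite, and let $T$ be arbitrary. There is a bijection $\iota\colon\operatorname{ind}A\to\operatorname{ind}C$ with $\iota(M)|_B\cong G(M)\oplus F(M)$. Moreover:*

(a) *If $k$ is algebraically closed, the signed dimension vectors of the indecomposable $C$-modules are the vectors $g(\alpha)$, where $\alpha$ is a positive root of $Q$. There is one such module if $\alpha$ is real, and there are infinitely many if $\alpha$ is imaginary.*

(b) *If $k=\mathbb F_q$, the number of absolutely indecomposable $C$-modules with signed dimension vector $g(\alpha)$ is the value at $q$ of the Kac polynomial of $\alpha$.*

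For $T$ preprojective and $k$ algebraically closed, the bijection is due to Ringel ([R2], Proposition 4). He asked for a direct proof, and for an extension to tilting modules which are neither preprojective nor preinjective ([R2], Remark 2).

The reason for Theorem 1 is that $\operatorname{mod}A$ and $\operatorname{mod}C$ are two hearts in one 3-Calabi–Yau category. Our main result compares arbitrary hearts in an arbitrary category of this kind, and it includes their Hall products.

The precise definition of a 3-Calabi–Yau category $\mathcal D$ is given in section 1. It comes with traces $\operatorname{tr}\colon\operatorname{Ext}^3(X,X)\to k$, and its Euler form $\chi$ is antisymmetric. We denote by $\langle\epsilon\rangle$ the middle term of an extension $\epsilon$. For $k=\mathbb F_q$, we fix a non-trivial character $\psi\colon (k,+)\to\mathbb C^\times$.

**Theorem 2.** *Let $\mathcal D$ be a 3-Calabi–Yau category over $\mathbb F_q$. There is an associative unital $\mathbb C$-algebra $\mathbf U(\mathcal D)$, with an element $[M]$ for every isomorphism class of objects of $\mathcal D$, such that the following holds for the heart $\mathcal A$ of every bounded t-structure.*

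(a) *The elements $[M]$ with $M\in\mathcal A$ form a basis of $\mathbf U(\mathcal D)$.*

(b) *For $M,N\in\mathcal A$,*
$$[M]\,[N]=q^{-\chi(M,N)/4}\sum_{\phi\colon M\to N}\ \frac{q^{\chi(K,L)/2}}{|\operatorname{Hom}(K,L)|}\sum_{\epsilon\in\operatorname{Ext}^1(K,L)}\psi(\operatorname{tr}\eta_\phi\epsilon)\,[\langle\epsilon\rangle].$$
*Here $K$ and $L$ are the kernel and the cokernel of $\phi$, and $\eta_\phi\in\operatorname{Ext}^2(L,K)$ is the class of $0\to K\to M\to N\to L\to0$.*

(c) *If $\mathcal A$ is a length category, the length of objects defines an algebra filtration of $\mathbf U(\mathcal D)$. The associated graded algebra is the Ringel–Hall algebra of $\mathcal A$, twisted by $q^{\chi/4}$.*

The modules over the Jacobian algebras in a mutation class of quivers with potential form hearts in one category $\mathcal D$. Hence their twisted Hall algebras are associated graded algebras of one algebra. We will also see that the subalgebra generated by the simple modules is unchanged under mutation. Similarly, for a smooth projective threefold over $\mathbb F_q$ with trivial canonical bundle, Theorem 2 gives an algebra which has as a basis the coherent sheaves on any derived equivalent threefold.

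For cluster-tilted algebras, $\mathbf U(\mathcal D)$ can be identified. Let $v=\sqrt q$, and let $\langle-,-\rangle$ be the Euler form of $A$. Let $\mathbf H^\imath(Q)$ be the algebra with basis $u_M$, indexed by the isomorphism classes of $A$-modules, and product
$$u_Mu_N=v^{-\langle M,N\rangle}\sum_{\phi\colon M\to N}\frac{q^{\langle K,L\rangle}}{|\operatorname{Hom}(K,L)|}\sum_{\epsilon\in\operatorname{Ext}^1(K,L)}u_{\langle\epsilon\rangle}.$$
This is the *ıHall algebra* of Lu and Wang [LW] for the trivial involution, with its central generators put equal to $1$. They show that its simple modules generate the split ıquantum group of $Q$.

**Theorem 3.** *Let $k=\mathbb F_q$, and let $T$ be arbitrary. The subspaces of $\mathbf H^\imath(Q)$ spanned by the $u_M$ with $\dim G(M)+\dim F(M)\le m$ form an algebra filtration. The associated graded algebra is the twisted Ringel–Hall algebra of $C$.*

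*In particular, if $Q$ is a Dynkin quiver, the twisted Hall algebra of $C$ is an associated graded algebra of the algebra with generators $b_i$, indexed by the vertices of $Q$, and relations*
$$b_ib_j=b_jb_i\quad(i,j\text{ not adjacent}),\qquad b_i^2b_j-(v+v^{-1})\,b_ib_jb_i+b_jb_i^2=-b_j\quad(i,j\text{ adjacent}).$$

**Remarks.**

**1. Signs and absolute values.** By Theorem 1, the ordinary dimension vectors of the indecomposable $C$-modules are the vectors $\mathbf{dim}\,G(M)+\mathbf{dim}\,F(M)$ with $M\in\operatorname{ind}A$. If $T$ is preprojective, the two summands have disjoint supports ([R2], section 2). One then recovers Ringel's description by the absolute values of the coordinates of $g(\alpha)$. In general, the root does not determine the ordinary dimension vector, see 11.1, and we do not claim a description of these vectors by the root system alone. The bijection $\iota$ is uniquely determined on the real root modules, but in general it involves choices.

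Later work on dimension vectors concerns representation-finite algebras [BN], transjective modules and rigid modules over cluster-concealed algebras [AD], and $\tau$-rigid modules in tame type [FG]. Theorem 1 covers all the indecomposable modules, in all types.

**2. About the proof.** Ringel's argument rests on the duality of the bimodules $\operatorname{Ext}^1(\mathcal F,\mathcal G)$ and $\operatorname{Hom}(\mathcal G,\tau\mathcal F)$. In a 3-Calabi–Yau category, such a duality exists for every pair of objects: the extensions $Y\to M\to X$ are dual to the extensions $X[1]\to M'\to Y$. We define $\mathbf U(\mathcal D)$ by requiring that these two families are Fourier transforms of each other. The main point is that these relations impose no condition on a heart. This follows from a transitivity property, Proposition 1.

Orbits in dual representations were counted by Kac [K1] in order to change the orientation of a quiver. Lusztig [L] and Sevenhant and Van den Bergh [SV] used Fourier transforms for the same purpose in Hall algebras. Weights given by truncated Euler forms go back to Toën [To], see also [KS].

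**3. Other Hall algebras.** Toën [To] and Gorsky and Haiden [GH] define Hall algebras of triangulated categories. These have *all* the objects of the category as a basis, and a heart spans a proper subalgebra. For hereditary abelian categories, the Drinfeld double of the Hall algebra is a derived invariant by Cramer [Cr]. For such categories there are also the deformations studied in [LW] and [CLR], which build on work of Bridgeland [Br]. The factors $\psi(\operatorname{tr}\eta_\phi\epsilon)$ equal $1$ for a hereditary heart. In general they are needed for associativity, see 11.2.

## 1. Notation.

Modules are finite-dimensional right modules, and $D=\operatorname{Hom}_k(-,k)$.

Consider a small dg category over $k$ which is closed under shifts and cones, and let $\mathcal D$ be its homotopy category. We write $\operatorname{Ext}^i(X,Y)$ for the cohomology of the morphism complex. Products of classes are induced by composition.

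We compute with twisted complexes. The differential of a homogeneous map $f\colon(U,\alpha)\to(V,\beta)$ is $df+\beta f-(-1)^{|f|}f\alpha$. A cocycle $\epsilon\colon X\to Y$ of degree $1$ defines the twisted complex $\langle\epsilon\rangle=(Y\oplus X,\epsilon)$, and a triangle
$$Y\to\langle\epsilon\rangle\to X\to Y[1].$$
Up to isomorphism, this depends only on the class of $\epsilon$. Every morphism $p\colon M\to X$ is isomorphic to such a projection $\langle\epsilon\rangle\to X$, and we call $Y$ its *fibre*. We denote by $s\colon X\to X[1]$ the canonical invertible cocycle of degree $-1$. The shift of $(U,\alpha)$ is $(U[1],-s\alpha s^{-1})$.

We call $\mathcal D$ a *3-Calabi–Yau category* provided the spaces $\bigoplus_i\operatorname{Ext}^i(X,Y)$ are finite-dimensional, and linear forms $\operatorname{tr}\colon\operatorname{Ext}^3(X,X)\to k$ are given with the following properties.

**(T1)** For $f\in\operatorname{Ext}^i(X,Y)$ and $f'\in\operatorname{Ext}^{3-i}(Y,X)$ we have $\operatorname{tr}f'f=\operatorname{tr}ff'$, and this pairing is perfect.

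**(T2)** Let $a\colon X_2\to X_1$ be a cocycle of degree $1$. Let $f\colon\langle a\rangle\to\langle a\rangle$ be a cocycle of degree $3$ whose component $X_1\to X_2$ vanishes. Then $\operatorname{tr}f$ is the sum of the traces of the two diagonal components.

These conditions hold for the usual Calabi–Yau structures on proper dg categories, where the traces come from a non-degenerate linear form on the Hochschild homology group $HH_{-3}$. Indeed, graded commutators vanish in Hochschild homology, and $i(3-i)$ is even. Condition (T2) is the additivity of Hochschild homology [Ke1], applied to the functors $X_1$, $\langle a\rangle$, $X_2$ on the dg category of two-step twisted complexes and triangular maps.

Examples are the bounded derived categories of smooth projective threefolds with trivial canonical bundle [BD]. Further examples are the derived categories of dg modules with finite-dimensional total cohomology over Ginzburg algebras, see [Ke2] and [BD], and for completed Ginzburg algebras [KS], section 8, and the appendix of [KY].

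We put
$$h(X,Y)=\sum_{i\le1}(-1)^i\dim\operatorname{Ext}^i(X,Y).$$
By (T1), the Euler form is $\chi(X,Y)=h(X,Y)-h(Y,X)$. In particular, its restriction to a heart is determined by the groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ of the heart.

From now until the end of section 5, let $k=\mathbb F_q$.

**Lemma 1.** *Let $U\to V\to W\to U[1]$ be a triangle and $Z$ an object. Let $\Phi$ be the fibre through $\xi$ of the map $\operatorname{Ext}^2(V,Z)\to\operatorname{Ext}^2(U,Z)$. For any function $f$ from $\Phi$ to a complex vector space,*
$$q^{h(V,Z)}\sum_{\xi'\in\Phi}f(\xi')=q^{h(U,Z)+h(W,Z)}\sum_{z\in\operatorname{Ext}^2(W,Z)}f(\xi+z).$$
*The analogous formula, with $h(Z,-)$ and $z\in\operatorname{Ext}^2(Z,U)$, holds for the fibres of $\operatorname{Ext}^2(Z,V)\to\operatorname{Ext}^2(Z,W)$.*

Proof: Let $r$ be the dimension of the kernel of $\operatorname{Ext}^2(W,Z)\to\operatorname{Ext}^2(V,Z)$. On the right, each element of $\Phi$ occurs $q^r$ times. The long exact sequence, cut off at this kernel, gives $h(V,Z)=h(U,Z)+h(W,Z)+r$. The second assertion is dual. ∎

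## 2. The rotation of a morphism.

Let $\mathbb C[\mathcal D]$ be the vector space whose basis consists of the isomorphism classes $[M]$ of objects of $\mathcal D$. Put
$$w(X,Y)=q^{(h(X,Y)+h(Y,X))/2}=q^{h(Y,X)+\chi(X,Y)/2}.$$

Let $p\colon M\to X$ be a morphism with fibre $Y$, written as the projection $\langle\epsilon\rangle\to X$. Each $\eta\in\operatorname{Ext}^2(Y,X)$ gives a triangle $X[1]\to\langle s\eta\rangle\to Y\to X[2]$. The *rotation* of $p$ is
$$R(p)=w(X,Y)\sum_{\eta\in\operatorname{Ext}^2(Y,X)}\psi(\operatorname{tr}\eta\epsilon)\,[\langle s\eta\rangle]\ \in\mathbb C[\mathcal D].$$
By (T1), it is unchanged when $\epsilon$ is transported along isomorphisms of $X$ and $Y$. Thus it depends only on the isomorphism class of $p$. In particular, we may rescale $\epsilon$, so that $R(p)$ does not depend on $\psi$.

**Definition.** $\mathbf U(\mathcal D)$ is the quotient of $\mathbb C[\mathcal D]$ by the relations $[M]=R(p)$, for all morphisms $p\colon M\to X$.

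The identity of $M$ gives $[M]=[M[1]]$. By Fourier inversion, and since $\langle-\epsilon\rangle\cong\langle\epsilon\rangle$, the relations can also be written as
$$[\langle s\eta\rangle]=\frac{q^{\chi(X,Y)/2-h(X,Y)}}{|\operatorname{Ext}^1(X,Y)|}\sum_{\epsilon\in\operatorname{Ext}^1(X,Y)}\psi(\operatorname{tr}\eta\epsilon)\,[\langle\epsilon\rangle].\tag{1}$$

## 3. Rotation in two steps.

Let $p\colon M\to X$ have fibre $Y$, and let $X_1\to X\to X_2\to X_1[1]$ be a triangle. Let $p_2\colon M\to X_2$ be the composite, and let $N$ be its fibre.

We may assume that $X=\langle a\rangle$ with $a\colon X_2\to X_1$, and that $M=\langle\epsilon\rangle$, where $\epsilon$ has components $c\colon X_1\to Y$ and $b\colon X_2\to Y$. Thus
$$da=0,\qquad dc=0,\qquad db+ca=0.$$
Then $N=\langle c\rangle$, and $M=\langle\delta\rangle$ with $\delta=(b,a)\colon X_2\to N$. The projection $p_1\colon N\to X_1$ is induced by $p$ and has fibre $Y$. We have
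$$R(p_2)=\sum_{\theta\in\operatorname{Ext}^2(N,X_2)}\lambda_\theta[M_\theta],\qquad M_\theta=\langle s\theta\rangle,\quad\lambda_\theta=w(X_2,N)\,\psi(\operatorname{tr}\theta\delta).$$
Let $p_\theta$ be the composite $M_\theta\to N\to X_1$. Note that *$M_\theta$ is an extension of $N$ by $X_2[1]$, and the fibre of $p_\theta$ is an extension of $Y$ by $X_2[1]$.*

**Proposition 1.** *In $\mathbb C[\mathcal D]$, we have $R(p)=\sum_\theta\lambda_\theta R(p_\theta)$.*

Proof: A cocycle $\eta\colon Y\to X$ of degree $2$ has components $y\colon Y\to X_1$ and $u\colon Y\to X_2$, with
$$du=0,\qquad dy=-au.$$
A cocycle $\theta\colon N\to X_2$ of degree $2$ has components $u\colon Y\to X_2$ and $x\colon X_1\to X_2$, with
$$du=0,\qquad dx=uc.$$
We split both sides of the assertion according to the class of $u$ in $\operatorname{Ext}^2(Y,X_2)$, and we compare the parts belonging to one class. Fix a cocycle $u$ in this class. All the classes $\eta$ and $\theta$ in question have representatives with this component $u$.

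First, assume that $uc$ is not a coboundary. Then there is no $\theta$, and we have to show that the part on the left vanishes. By (T1), there is a cocycle $e\colon X_2\to X_1$ of degree $0$ with $\psi(\operatorname{tr}euc)\neq1$. The automorphism $1+e$ of $X$ sends $\eta=(y,u)$ to $(y+eu,u)$. It permutes the classes $\eta$ in question and preserves the isomorphism class of $\langle s\eta\rangle$. It adds $\operatorname{tr}euc$ to $\operatorname{tr}\eta\epsilon$. Thus the part on the left equals its multiple by $\psi(\operatorname{tr}euc)$, and is zero.

Now assume that $uc=dx$, and fix $x$. The classes $\theta$ are represented by the pairs $(u,x+z)$, where $z$ runs through cocycles representing $\operatorname{Ext}^2(X_1,X_2)$. The fibre of $p_\theta$ is $N'=\langle su\rangle$, independently of $z$, and
$$M_\theta=\langle\kappa\rangle,\qquad\kappa=(s(x+z),c)\colon X_1\to N'.$$
A cocycle $\zeta\colon N'\to X_1$ of degree $2$ has components $a's^{-1}\colon X_2[1]\to X_1$ and $y\colon Y\to X_1$, where $a'$ has degree $1$ and
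$$da'=0,\qquad dy=a'u.$$
By Lemma 1, the part on the right is
$$q^m\sum_{\zeta}\sum_z\psi\big(\operatorname{tr}(ub+xa)+\operatorname{tr}(yc+a'x)+\operatorname{tr}((a+a')z)\big)\,[\langle s\zeta\rangle],$$
where $\zeta$ runs through $\operatorname{Ext}^2(N',X_1)$ and
$$m=h(Y,X_2)+h(X_1,X_2)+h(N',X_1)+\tfrac12\chi(X_2,N)+\tfrac12\chi(X_1,N').$$

By (T1), the sum over $z$ vanishes unless $a'$ is cohomologous to $-a$. In that case it contributes the factor $|\operatorname{Ext}^2(X_1,X_2)|$, and we may take $a'=-a$. The condition on $y$ becomes $dy=-au$, which says that $\eta=(y,u)$ is a cocycle. If there is no such $y$, both parts are zero. Otherwise, we use Lemma 1 on both sides to write the remaining sums as sums over the same set: the solutions $y$ modulo coboundaries. This set is a torsor under $\operatorname{Ext}^2(Y,X_1)$. We compare the terms for a fixed $y$.

*The objects agree.* Both $\langle s\zeta\rangle$ and $\langle s\eta\rangle$ are the twisted complex on $X_1[1]\oplus X_2[1]\oplus Y$ with components $-sas^{-1}$, $sy$ and $su$.

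*The traces agree.* The endomorphism $\eta\epsilon$ of $X$ has diagonal components $yc$ and $ub$, and its component $X_1\to X_2$ is $uc$. Regard $x$ as an endomorphism of $X$. Its coboundary is $uc+ax-xa$. We subtract this from $\eta\epsilon$ and apply (T2). This gives
$$\operatorname{tr}\eta\epsilon=\operatorname{tr}(yc-ax)+\operatorname{tr}(ub+xa).$$

*The powers of $q$ agree.* On the left, the exponent is $h(Y,X_1)+h(Y,X_2)+\frac12\chi(X,Y)$. On the right, it is
$$h(Y,X_1)+h(Y,X_2)+\big(h(X_1,X_2)+\dim\operatorname{Ext}^2(X_1,X_2)+h(X_2[1],X_1)\big)+\tfrac12\big(\chi(X_2,N)+\chi(X_1,N')\big).$$
By (T1), we have $h(X_2[1],X_1)=\sum_{i\ge3}(-1)^i\dim\operatorname{Ext}^i(X_1,X_2)$. Thus the first bracket is $\chi(X_1,X_2)$. In $K_0(\mathcal D)$ we have $N=Y+X_1$ and $N'=Y-X_2$. Thus the second bracket is $\chi(X,Y)-2\chi(X_1,X_2)$, and the exponents coincide. ∎

## 4. The basis given by a heart.

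Let $\mathcal A$ be the heart of a bounded t-structure, with cohomology functors $H^i$ and truncations $\tau_{<j}$, $\tau_{\ge j}$. Let $\mathcal A_j=\mathcal A[-j]$ be the category of objects concentrated in degree $j$. We call $p\colon M\to X$ a *$j$-truncation* if $X\in\mathcal D^{\ge j}$ and the fibre of $p$ lies in $\mathcal D^{<j}$. This means that $p$ is isomorphic to $M\to\tau_{\ge j}M$.

We define a linear map $\rho\colon\mathbb C[\mathcal D]\to\mathbb C[\mathcal A]$. For $M\in\mathcal A_j$, let $\rho[M]=[M[j]]$. Otherwise, let $m<n$ be the smallest and the largest degree in which $M$ has cohomology, and put
$$\rho[M]=\rho R(M\to\tau_{\ge n}M).$$
The objects in this rotation have their cohomology in the interval $[m,n-1]$, so that $\rho$ is defined by induction on $n-m$. By construction, $[M]$ and $\rho[M]$ have the same image in $\mathbf U(\mathcal D)$.

Call $p\colon M\to X$ *good* provided $\rho R(p)=\rho[M]$.

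**Proposition 2.** *Every morphism is good.*

Proof: We use the notation of section 3. Proposition 1 implies:

$(*)$ *If all the $p_\theta$ are good, then $p$ is good if and only if $p_2$ is good.*

The description of the fibre of $p_\theta$ implies:

$(**)$ *If $p$ is a $j$-truncation and $X_2\in\mathcal A_j$, then all the $p_\theta$ are $j$-truncations.*

Here we use that the fibre $X_1$ of a morphism between objects of $\mathcal D^{\ge j}$ lies in $\mathcal D^{\ge j}$.

*Step 0. A $j$-truncation with target in $\mathcal A_j$ is good.* If the target is zero, the rotation is $[M]$. If the fibre is zero, it is $[M[1]]$. In the remaining case, the assertion is the definition of $\rho$.

*Step 1. Let $M\in\mathcal D^{\le j}$ and $Z\in\mathcal A_j$. A morphism $f\colon M\to Z$ with $H^j(f)$ surjective is good.* We factor $f$ through the $j$-truncation $p\colon M\to X=\tau_{\ge j}M$, and take $X_2=Z$, so that $p_2=f$. By surjectivity, $X_1\in\mathcal A_j$. By $(**)$ and Step 0, the morphisms $p$ and $p_\theta$ are good. Now apply $(*)$.

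*Step 2. A $j$-truncation $p\colon M\to X$ with $X\in\mathcal D^{\le j+1}$ is good.* Take $X_1=\tau_{<j+1}X\in\mathcal A_j$ and $X_2=\tau_{\ge j+1}X\in\mathcal A_{j+1}$. Then $p_2$ is good by Step 0. Both $N$ and $X_2[1]$ lie in $\mathcal D^{\le j}$. Hence $M_\theta\in\mathcal D^{\le j}$, and $H^j(M_\theta)\to H^j(N)\cong H^j(X_1)$ is surjective. By Step 1 the $p_\theta$ are good, and we apply $(*)$.

*Step 3. Let $M\in\mathcal D^{\le j+1}$ and $Z\in\mathcal A_j$. Every morphism $f\colon M\to Z$ is good.* Again, we factor $f$ through $p\colon M\to X=\tau_{\ge j}M$ and take $X_2=Z$. Both $X$ and $X_1$ lie in $\mathcal D^{\le j+1}$. By $(**)$ and Step 2, the morphisms $p$ and $p_\theta$ are good. Thus $p_2=f$ is good.

*Step 4. Every morphism $f\colon M\to Z$ with $Z\in\mathcal A_j$ is good.* Let $M\in\mathcal D^{\le n}$. We use induction on $n$, and by Step 3 we may assume $n\ge j+2$. Let $t\colon M\to E=\tau_{\ge n}M$ be the truncation, and consider
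$$p=(f,t)\colon M\to Z\oplus E.$$
We decompose the target in two ways.

First, let $X_1=Z$ and $X_2=E$. Then $p_2=t$ is good by Step 0. The objects $M_\theta$ lie in $\mathcal D^{\le n-1}$, so the $p_\theta$ are good by induction. Thus $p$ is good.

Second, let $X_1=E$ and $X_2=Z$. The fibre $Y$ of $p$ is an extension of $\tau_{<n}M$ by $Z[-1]\in\mathcal A_{j+1}$. Since $j+1<n$, both $Y$ and $Z[1]$ lie in $\mathcal D^{<n}$. Therefore the $p_\theta$ are $n$-truncations, and they are good by Step 0. By $(*)$, the morphism $p_2=f$ is good.

*Step 5.* For an arbitrary $p\colon M\to X$, we use induction on the number of non-zero cohomology objects of $X$. Let $n$ be the top degree of $X$, and take $X_1=\tau_{<n}X$ and $X_2=\tau_{\ge n}X$. The $p_\theta$ are good by induction, and $p_2$ is good by Step 4. Thus $p$ is good. ∎

**Corollary.** *The natural map $\mathbb C[\mathcal A]\to\mathbf U(\mathcal D)$ is bijective.*

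Proof: By Proposition 2, the map $\rho$ factors through $\mathbf U(\mathcal D)$. The induced map is inverse to the natural one. ∎

This is assertion (a) of Theorem 2.

## 5. The multiplication.

Write $M\prec N$ if $\operatorname{Ext}^i(M,N)=0$ for all $i\le2$. Equivalently, $\operatorname{Ext}^i(N,M)=0$ for all $i\ge1$. In this case $\operatorname{Ext}^2$ vanishes in both directions, and
$$w(M,N)=w(N,M)=q^{-\chi(M,N)/2}.$$
If $M\prec N$, then $M[1]\prec N$. For arbitrary $M,N$, we have $M[t]\prec N$ for $t\gg0$. For $M\prec N$, we put
$$M\circ N=q^{\chi(M,N)/4}\,[M\oplus N]\ \in\mathbf U(\mathcal D).$$

**Lemma 2.** *Let $p\colon M\to X$ have rotation $R(p)=\sum_\eta\mu_\eta[M_\eta]$. If $\operatorname{Ext}^2(Z,X)=0$, then in $\mathbf U(\mathcal D)$,*
$$[M\oplus Z]=w(X,Z)\sum_\eta\mu_\eta[M_\eta\oplus Z].$$

Proof: The right side is the rotation of $(p,0)\colon M\oplus Z\to X$. ∎

**Proposition 3.** *There is a unique bilinear product on $\mathbf U(\mathcal D)$ with $[M][N]=M\circ N$ whenever $M\prec N$. It is associative, with unit $[0]$.*

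Proof: Let $M\prec N$. Lemma 2, applied to the identity of $M$, gives $[M\oplus N]=q^{-\chi(M,N)/2}[M[1]\oplus N]$. This means that $M\circ N=M[1]\circ N$. Also, $M[1]\circ N[1]=M\circ N$. Hence, for arbitrary $M,N$, the element $M[t]\circ N[t']$ is the same for all $t,t'$ with $M[t]\prec N[t']$. We obtain a bilinear map $\mathbb C[\mathcal D]\times\mathbb C[\mathcal D]\to\mathbf U(\mathcal D)$. Since $[M[1]]=[M]$, it is the only candidate for the product.

We check that it respects the relations. Let $p$ be as in Lemma 2. Given $Z$, we shift it so that $Z\prec M$, $Z\prec X$ and $Z\prec M_\eta$ for all $\eta$. In $K_0(\mathcal D)$ we have $M_\eta=M-2X$. Therefore
$$Z\circ M=q^{\chi(Z,M)/4-\chi(Z,X)/2}\sum_\eta\mu_\eta[Z\oplus M_\eta]=\sum_\eta\mu_\eta\;Z\circ M_\eta.$$
Shifting $Z$ in the other direction, we get $M\circ Z=\sum_\eta\mu_\eta\,M_\eta\circ Z$ in the same way.

Finally, any three objects can be shifted so that $L\prec M$, $M\prec N$ and $L\prec N$. Then both $([L][M])[N]$ and $[L]([M][N])$ are equal to
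$$q^{(\chi(L,M)+\chi(L,N)+\chi(M,N))/4}\,[L\oplus M\oplus N].\qquad∎$$

**Proof of Theorem 2 (b), (c).** Let $M,N\in\mathcal A$. Then $M[3]\prec N$, and thus
$$[M][N]=q^{-\chi(M,N)/4}[M[3]\oplus N].$$
We apply (1) with $\eta=0$ and $Y=N$, first for $X=M[2]$ and then for $X=M[1]$:
$$[M[3]\oplus N]=q^{\chi(M,N)/2}[M[2]\oplus N],\qquad[M[2]\oplus N]=q^{-\chi(M,N)/2}\sum_{\phi\colon M\to N}[\operatorname{cone}\phi].$$
The truncation triangle of $\operatorname{cone}\phi$ is $K[1]\to\operatorname{cone}\phi\to L\to K[2]$, and its class is $\eta_\phi$ up to sign. Thus $\operatorname{cone}\phi\cong\langle s\eta_\phi\rangle$. We apply (1) once more, with $X=K$ and $Y=L$. The factor in front of the sum is now $q^{\chi(K,L)/2}/|\operatorname{Hom}(K,L)|$. This proves (b).

The terms belonging to $\phi$ have length $|M|+|N|-2|\operatorname{Im}\phi|$. Thus length gives an algebra filtration, and only $\phi=0$ contributes to the associated graded algebra. Its contribution is
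$$\frac{q^{\chi(M,N)/4}}{|\operatorname{Hom}(M,N)|}\sum_{\epsilon\in\operatorname{Ext}^1(M,N)}[\langle\epsilon\rangle].$$
By Riedtmann's formula, this is the twisted Ringel–Hall product, where $[M]$ stands for $|\operatorname{Aut}M|$ times the characteristic function of $M$. This proves (c). ∎

## 6. Dual bimodules.

We recall a counting formula from Galois descent, see [K2]. Consider modules over a finite-dimensional $\mathbb F_q$-algebra, or matrices over a finite-dimensional bimodule. Suppose that each non-zero object has a non-zero class in $\mathbb N^l$, with finitely many objects in each class. Suppose that the class is additive on direct sums, and is preserved by field extensions and Galois conjugation. Let $i_\alpha$ and $a_\alpha$ count the indecomposable and the absolutely indecomposable objects of class $\alpha$. Then
$$i_\alpha(q)=\sum_{r\mid\alpha}\frac1r\sum_{t\mid r}\mu(t)\,a_{\alpha/r}(q^{r/t}),\tag{2}$$
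where $\mu$ is the Möbius function. By induction, the numbers $i_\alpha$ over all finite extension fields determine the numbers $a_\alpha$.

Let $\Lambda$ be a finite-dimensional $k$-algebra and $V$ a finite-dimensional $\Lambda$-bimodule. The group $\Lambda^\times$ acts on $V$ by conjugation. Call $x\in V$ *indecomposable* if the algebra $\{\lambda\in\Lambda\mid\lambda x=x\lambda\}$ is local. The next lemma is Kac's argument for changing the orientation, applied to a bimodule.

**Lemma 3.** *Let $k$ be finite or algebraically closed. The sets of indecomposable orbits in $V$ and in $DV$ have the same cardinality.*

Proof: Consider the pairs $(P,x)$ with $P$ a projective $\Lambda$-module and $x\in\operatorname{Hom}_\Lambda(P,P\otimes_\Lambda V)$. A morphism $(P,x)\to(P',x')$ is a map $f\colon P\to P'$ with $(f\otimes1)x=x'f$. This is a Krull–Remak–Schmidt category. Its indecomposable objects with $P=\Lambda$ correspond to the indecomposable orbits in $V$.

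For $P=e\Lambda^m$, the spaces of maps $x$ for $V$ and for $DV$ are $eM_m(V)e$ and $eM_m(DV)e$. These are dual representations of $\operatorname{Aut}P$.

Let $k$ be finite. A group element has equally many fixed points in two dual representations, so by Burnside's lemma they have equally many orbits. Hence the two categories have equally many isomorphism classes with given $P$. By unique decomposition and induction on the length of $P$, the same holds for the indecomposable objects.

Let $k=\overline{\mathbb F}_p$. Then $\Lambda$ and $V$ are defined over a finite field $k_0$ over which $\Lambda/\operatorname{rad}\Lambda$ is split. We use (2), taking as the class of $(P,x)$ the multiplicities of the indecomposable summands of $P$. It shows that $V$ and $DV$ have equally many absolutely indecomposable orbits over each finite extension of $k_0$. Objects which become isomorphic over $k$ are already isomorphic. Therefore the number of indecomposable orbits over $k$ is the supremum of these numbers, and it is the same for $V$ and $DV$.

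Now fix $\dim\Lambda$, $\dim V$ and a number $m$. The assertion that for all such $\Lambda,V$ there are at least $m$ indecomposable orbits in $V$ if and only if there are at least $m$ in $DV$ is a first-order sentence about $k$. It holds in $\overline{\mathbb F}_p$ for all $p$, thus in every algebraically closed field.

Finally, the indecomposable elements form a constructible set. If this set has infinitely many orbits, then by Rosenlicht's theorem the set of orbits has the cardinality of $k$. ∎

Let $\mathcal A$ be a heart in a 3-Calabi–Yau category, with a torsion class $\mathcal G$ and corresponding torsionfree class $\mathcal F$. The *tilt* $\mathcal A'$ consists of the objects $N$ with $H^{-1}(N)\in\mathcal F$, $H^0(N)\in\mathcal G$ and no other cohomology. It is again the heart of a bounded t-structure, with torsion class $\mathcal F[1]$ and torsionfree class $\mathcal G$, see [HRS].

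Let $X\in\mathcal F$ and $Y\in\mathcal G$. We say that the objects $\langle\epsilon\rangle\in\mathcal A$ with $\epsilon\in\operatorname{Ext}^1(X,Y)$, and the objects $\langle s\eta\rangle\in\mathcal A'$ with $\eta\in\operatorname{Ext}^2(Y,X)$, have *type* $(X,Y)$. Every object of $\mathcal A$ or $\mathcal A'$ has a type, unique up to isomorphism.

**Proposition 4.** *Let $k$ be finite or algebraically closed. There is a type preserving bijection $\operatorname{ind}\mathcal A\to\operatorname{ind}\mathcal A'$. If $k$ is finite, the objects of a given type in $\mathcal A$ and those in $\mathcal A'$ span the same subspace of $\mathbf U(\mathcal D)$.*

Proof: Let $\Lambda=\operatorname{End}X\times\operatorname{End}Y$ and $V=\operatorname{Ext}^1(X,Y)$. The torsion subobject is functorial. Hence the isomorphism classes of type $(X,Y)$ in $\mathcal A$ correspond to the orbits in $V$.

The map $\operatorname{End}\langle\epsilon\rangle\to\Lambda$ has image $\{\lambda\mid\lambda\epsilon=\epsilon\lambda\}$. Its kernel consists of composites $\langle\epsilon\rangle\to X\to Y\to\langle\epsilon\rangle$, and thus has square zero. Therefore $\langle\epsilon\rangle$ is indecomposable if and only if $\epsilon$ is.

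The same holds for $\mathcal A'$ and the bimodule $\operatorname{Ext}^2(Y,X)$, which is $DV$ by (T1). Now Lemma 3 gives the bijection. The last assertion follows from the defining relations and their inverse form (1). ∎

## 7. The category $\operatorname{mod}C$ as a heart.

Let $\Gamma$ be the Ginzburg algebra of $Q$ with zero potential. By Keller [Ke2], it is the 3-Calabi–Yau completion of $A$, that is, the derived tensor algebra over $A$ of the bimodule which induces the functor $\tau^{-1}[1]$ on $D^b(\operatorname{mod}A)$.

Let $\mathcal D_Q$ be the derived category of dg $\Gamma$-modules with finite-dimensional total cohomology. It is a 3-Calabi–Yau category. Since $\Gamma$ is concentrated in degrees $\le0$ and $H^0\Gamma=A$, its standard t-structure has heart $\operatorname{mod}A$.

The following is a form of the derived invariance of Calabi–Yau completions [Ke2]. We include the argument, since we need the restriction to $B$.

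**Lemma 4.** *The tilt of $\operatorname{mod}A$ in $\mathcal D_Q$ at the torsion pair given by $T$ is equivalent to $\operatorname{mod}C$. An object of type $(X,Y)$ corresponds to a $C$-module whose restriction to $B$ is $G(Y)\oplus F(X)$.*

Proof: The object $\widetilde T=T\otimes^{\mathbf L}_A\Gamma$ generates the same thick subcategory of $D(\Gamma)$ as $\Gamma$. We have $\mathbf R\!\operatorname{Hom}_\Gamma(\widetilde T,N)=\mathbf R\!\operatorname{Hom}_A(T,N)$ for every dg $\Gamma$-module $N$.

The restriction of $\widetilde T$ to $A$ is $\bigoplus_{r\ge0}\tau^{-r}T[r]$. The summands with $r\ge1$ have cohomology only in negative degrees. Since $A$ is hereditary and $T$ has no self-extensions, the dg endomorphism algebra of $\widetilde T$ has no cohomology in positive degrees. Its cohomology in degree zero is
$$\bigoplus_{r\ge0}\operatorname{Hom}(T,\tau^{-r}T[r]).$$
This is the endomorphism ring of $T$ in the cluster category, which is $C$ by [ABS].

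By derived Morita theory, $\mathcal D_Q$ has a bounded t-structure whose heart consists of the objects $N$ with $\mathbf R\!\operatorname{Hom}_A(T,N)$ concentrated in degree $0$. The functor $\operatorname{Hom}(\widetilde T,-)$ identifies this heart with $\operatorname{mod}C$. The heart contains $\mathcal G$ and $\mathcal F[1]$, and hence the tilt. Two hearts of bounded t-structures which are contained one in the other are equal.

Finally, a triangle $X[1]\to N\to Y\to X[2]$ splits after restriction to $A$, since $\operatorname{Ext}^2_A(Y,X)=0$. Applying $\operatorname{Hom}(T,-)$, we obtain $G(Y)\oplus F(X)$. ∎

## 8. Proof of Theorem 1.

An $A$-module $M$ of type $(X,Y)$ satisfies $G(M)=G(Y)$ and $F(M)=F(X)$. Thus Proposition 4 and Lemma 4 provide the bijection $\iota$, and
$$\mathbf{sdim}\,\iota(M)=g(\mathbf{dim}\,M).$$

Let $k$ be algebraically closed. By Kac's theorem [K1], [K2], the dimension vectors of the indecomposable $A$-modules are the positive roots. A real root occurs once, and an imaginary root occurs infinitely often. This gives (a).

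Let $k=\mathbb F_q$. Give a $C$-module $N$ of type $(X,Y)$ the class $g^{-1}(\mathbf{sdim}\,N)=\mathbf{dim}\,X+\mathbf{dim}\,Y$. This class has the properties required for (2). The construction of $C$ commutes with field extensions. Hence the bijections $\iota$ over the finite extensions of $k$ show that the numbers $i_\alpha$ agree for $A$ and $C$. By (2), so do the numbers $a_\alpha$. This gives (b). ∎

## 9. Simple objects and mutation.

Let $k=\mathbb F_q$. Let $S,S'$ be non-isomorphic simple objects in a heart, both with endomorphism ring $k$. Assume that
$$\operatorname{Ext}^1(S,S)=0=\operatorname{Ext}^1(S,S').$$
Put $V=\operatorname{Ext}^1(S',S)$ and $m=\dim V$. For a subspace $U\subseteq V$ of dimension $r$, let
$$0\to S^r\to E_U\to S'\to0$$
be the extension given by a basis of $U$. Let $e_r$ be the sum of the elements $[E_U]$ over all $U$ of dimension $r$. Thus $e_0=[S']$, $e_m=[E_V]$ and $e_{-1}=e_{m+1}=0$.

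**Lemma 5.** *For $0\le r\le m$,*
$$q^{m/4}\big(e_r[S]-q^{r-m/2}[S]e_r\big)=(q^{r+1}-1)\,e_{r+1}-q^{r-m/2}(q^{m-r+1}-1)\,e_{r-1}.$$

Proof: We have
$$\operatorname{Hom}(E_U,S)=0,\quad\operatorname{Ext}^1(E_U,S)=V/U,\quad\operatorname{Hom}(S,E_U)=DU,\quad\operatorname{Ext}^1(S,E_U)=0.$$
Thus $\chi(E_U,S)=-m$, and Theorem 2 (b) gives
$$q^{m/4}[E_U][S]=[E_U\oplus S]+(q-1)\sum_{U'\supset U}[E_{U'}],$$
$$q^{m/4}[S][E_U]=q^{m/2-r}[E_U\oplus S]+(q-1)\sum_{U''\subset U}[E_{U''}].$$
Here $\dim U'=r+1$ and $\dim U''=r-1$. We eliminate $[E_U\oplus S]$ and sum over $U$. Each $U'$ occurs $(q^{r+1}-1)/(q-1)$ times, and each $U''$ occurs $(q^{m-r+1}-1)/(q-1)$ times. ∎

Let $(\Delta,W)$ be a quiver with potential, without loops. Let $\mathcal D$ be the 3-Calabi–Yau category of its completed Ginzburg algebra. The standard heart is the module category of the completed Jacobian algebra.

Let $S$ be the simple module at a vertex which lies on no 2-cycle. Keller and Yang [KY] show that the category attached to the mutation of $(\Delta,W)$ at this vertex is equivalent to $\mathcal D$. Under the equivalence, its standard heart becomes the tilt with torsionfree class $\operatorname{add}S$. The simple objects of this tilt are $S[1]$ and the universal extensions $E_V$ of the other simple modules $S'$.

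**Corollary.** *The twisted Ringel–Hall algebra of any Jacobian algebra obtained from $(\Delta,W)$ by a sequence of mutations is an associated graded algebra of $\mathbf U(\mathcal D)$. The subalgebra of $\mathbf U(\mathcal D)$ generated by its simple modules does not depend on the sequence.*

Proof: The first assertion is Theorem 2 (c). For the second, it suffices to consider one mutation. We have $[S[1]]=[S]$. If $\operatorname{Ext}^1(S',S)=0$, then $E_V=S'$. Otherwise $\operatorname{Ext}^1(S,S')=0$, since the vertex lies on no 2-cycle, and Lemma 5 applies. Read with increasing $r$, it expresses $e_m$ by $[S]$ and $e_0$. Read with decreasing $r$, it expresses $e_0$ by $[S]$ and $e_m$. ∎

## 10. Proof of Theorem 3.

Consider the heart $\operatorname{mod}A$ of $\mathcal D_Q$. Here $\chi(M,N)=\langle M,N\rangle-\langle N,M\rangle$. All the classes $\eta_\phi$ vanish, since they come from $\operatorname{Ext}^2_A=0$.

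Put $u_M=q^{-\langle M,M\rangle/4}[M]$. For $\phi\colon M\to N$, we have $M-N=K-L$ in $K_0(A)$. It follows that
$$\tfrac14\big(\langle K+L,K+L\rangle-\langle M,M\rangle-\langle N,N\rangle-\chi(M,N)\big)+\tfrac12\chi(K,L)=\langle K,L\rangle-\tfrac12\langle M,N\rangle.$$
Thus Theorem 2 (b) becomes the product formula of $\mathbf H^\imath(Q)$, and
$$\mathbf U(\mathcal D_Q)=\mathbf H^\imath(Q).$$

By Lemma 4, also $\operatorname{mod}C$ is a heart in $\mathcal D_Q$. By Theorem 2 (c), its length filtration has the twisted Hall algebra of $C$ as associated graded algebra. A $C$-module of type $(X,Y)$ has length $\dim G(Y)+\dim F(X)$. By Proposition 4, this filtration is the one stated in the theorem.

Now let $Q$ be a Dynkin quiver, and put $b_i=[S_i]/(q-1)$. Lemma 5 with $m=0$ gives the commutation relations. For $m=1$, $S=S_i$ and $S'=S_j$, it gives
$$q^{1/4}\big([S_j][S_i]-v^{-1}[S_i][S_j]\big)=(q-1)e_1,\qquad q^{1/4}\big(e_1[S_i]-v[S_i]e_1\big)=-v(q-1)[S_j].$$
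Eliminating $e_1$, we obtain the cubic relation. The product formula shows that $M\mapsto DM$ induces an anti-isomorphism $\mathbf H^\imath(Q)\to\mathbf H^\imath(Q^{\mathrm{op}})$. Hence the relation holds for both orientations of the edge.

Let $\mathbf B$ be the algebra defined by these generators and relations, filtered by the length of words. Filter $\mathbf H^\imath(Q)$ by the length of $A$-modules. The leading terms of the relations are the quantum Serre relations. So we have homomorphisms
$$U_v^+\to\operatorname{gr}\mathbf B\to\operatorname{gr}\mathbf H^\imath(Q),$$
where $U_v^+$ is the positive part of the quantum group, and the first map is surjective. Up to rescaling the generators, the composite is Ringel's isomorphism [R1] onto the twisted Hall algebra of $A$. Therefore both maps are bijective, and so is $\mathbf B\to\mathbf H^\imath(Q)$. ∎

## 11. Examples.

**11.1.** Let $Q$ have the arrows $1\to2$, $2\to3$ and $1\to3$. Let $E$ be the cokernel of the map $P(2)\to P(1)$ given by the first arrow. It is a regular module of dimension vector $(1,0,1)$, and $T=P(1)\oplus E\oplus P(3)$ is a tilting module. The quiver of $C$ is an oriented triangle with one arrow doubled.

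For a representation $M$, the spaces $\operatorname{Hom}(E,M)$ and $\operatorname{Ext}^1(E,M)$ are the kernel and the cokernel of $M_1\to M_2$. Thus $g(x)=(x_1,\,x_1-x_2,\,x_3)$.

The root $\delta=(1,1,1)$ has Kac polynomial $q+2$. For $q+1$ of its indecomposable representations, the map $M_1\to M_2$ is invertible. They correspond to the $C$-modules of dimension vector $(1,0,1)$, which live on the double arrow. For the remaining one, the map is zero. It corresponds to the projective $C$-module at the vertex $E$, with
$$\mathbf{dim}=(1,1,1)+(0,1,0)=(1,2,1),\qquad\mathbf{sdim}=(1,1,1)-(0,1,0)=g(\delta).$$
All roots satisfy $|x_1-x_2|\le1$. So $(1,2,1)$ is not obtained from any vector $g(\alpha)$ by taking absolute values.

**11.2.** Let $C$ be the oriented 3-cycle with radical square zero, which is cluster-tilted of type $\mathbb A_3$. Let $E_i$ be the indecomposable module with top $S_i$ and socle $S_{i+1}$, with indices modulo $3$. A non-zero map $\phi\colon E_2\to E_1$ has kernel $S_3$ and cokernel $S_1$, and $\eta_\phi\neq0$. Theorem 2 (b) gives
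$$[E_2][E_1]=q^{-3/4}\Big([E_1\oplus E_2]+(q-1)\big([S_1\oplus S_3]-[E_3]\big)\Big).$$
The minus sign is the sum of the values of $\psi$ on the non-zero elements of $k$.

This sign is needed for associativity. We have $[E_1][S_3]=[E_1\oplus S_3]$, and there is no monomorphism $E_2\to E_1\oplus S_3$. Hence $[S_1]$ does not occur in $[E_2]([E_1][S_3])$. On the other hand, $[S_1]$ occurs in $[S_1\oplus S_3][S_3]$ and in $[E_3][S_3]$ with the same non-zero coefficient. In $([E_2][E_1])[S_3]$, these two contributions cancel.
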